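\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Single-scale exploration of convex functions:\\
a short proof for bandit convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bubeck and Eldan proved that the minimax regret of adversarial bandit convex optimization in dimension $n$ is $O(n^{11}\log^4(T)\sqrt{T})$, by means of a multi-scale exploratory distribution. We replace their distribution by a mixture of $n+1$ densities given by one formula, whose analysis consists of a one-variable inequality and the choice of an extremal simplex. The result is a short, self-contained proof of both their exploration theorem and their regret bound, the latter in the stronger form $16\,n^2\log(3T)\sqrt{T}$.
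\end{abstract}

\section{Introduction}

Fix a convex body $\cK\subset\R^n$, a known convex function $f\geq 0$ on $\cK$, and a number $\eps>0$. An unknown convex function $g$ is promised to satisfy one of the hypotheses
$$
\mathrm{H}_0:\ g=f, \qquad\qquad \mathrm{H}_1:\ g(\alpha)\leq-\eps\ \text{ for some }\alpha\in\cK .
$$
Where should one evaluate $g$ to tell them apart? \citet{BE15} discovered that a single distribution, chosen with no knowledge of $g$ or $\alpha$, exposes every alternative. We prove their result in the following sharper form.

\begin{theorem}\label{th:explore}
Let $\cK\subset\R^n$ be a convex body, $f:\cK\to[0,+\infty)$ a Lipschitz convex function, and $\eps>0$. There is a probability measure $\mu$ on $\cK$ such that every convex $g:\cK\to\R$ which takes a value at most $-\eps$ satisfies
$$
\mu\left(\left\{x\in\cK:\ |f(x)-g(x)|>\frac{f(x)+\eps}{4n}\right\}\right)\geq\frac{1}{4(n+1)} .
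$$
\end{theorem}

In \citet[Theorem 1]{BE15} the threshold is $c\max(\eps,f(x))/(n^{7.5}\log(1+n/\eps))$ and the probability is $c/(n^{3}\log(1+n/\eps))$, with $c$ a universal constant.\footnote{They assume that $\cK$ has diameter at most $1$ and that $f,g$ are $1$-Lipschitz. Only $\eps\leq2$ is then of interest, since otherwise $f-g>(f+\eps)/2$ on all of $\cK$.} Our measure is easy to describe. Put $F=f+\eps$ and, for $y\in\cK$,
\begin{equation}\label{eq:h}
h_y(x)=\frac{F(x)+\langle\nabla F(x),y-x\rangle}{F(x)^{n+1}} .
\end{equation}
This is the Jacobian determinant of $x\mapsto(x-y)/F(x)$. A density proportional to $|h_\alpha|$ exposes every $g$ with $g(\alpha)\leq-\eps$. We do not know $\alpha$, but $h_y$ is \emph{affine} in $y$, and so $n+1$ of these densities together dominate all the others.

The reason for asking this question is bandit convex optimization. Suppose that $\cK$ has diameter at most $1$. An adversary fixes in advance convex $1$-Lipschitz losses $\ell_1,\dots,\ell_T:\cK\to[0,1]$. In round $t$ a player, who may randomize, picks $x_t\in\cK$ and is told only the number $\ell_t(x_t)$. The player's regret is
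$$
R_T=\sum_{t=1}^T\ell_t(x_t)-\min_{x\in\cK}\sum_{t=1}^T\ell_t(x).
$$
The main theorem of \citet{BE15} is that $\E R_T\leq c\,n^{11}\log^4(T)\sqrt T$ is achievable (for $T\geq2$). It is contained in the next statement.

\begin{theorem}\label{th:main}
For all $n,T\geq1$ the player has a randomized strategy which guarantees, against every such sequence of losses,
$$
\E R_T\leq 16\,n^2\log(3T)\sqrt T .
$$
\end{theorem}

Several proofs of a $\widetilde O(\mathrm{poly}(n)\sqrt T)$ bound are known. The original one finds balls on which $\nabla f$ is nearly constant, repeats this on a shrinking sequence of slabs, and inducts on the dimension. The closest to ours, and the simplest earlier proof that we know, is due to \citet{Lat20} and gives $\widetilde O(n^{2.5}\sqrt T)$. It passes to strongly convex losses and samples from the boundaries of a fine grid of level sets of $f$, each placed in minimal surface area position. It then matches $\alpha$ with a level set through a series of lemmas on the average depth of rays. The weight \eqref{eq:h} makes all of these steps unnecessary. A second line of work analyzes explicit algorithms, which need focus regions, restarts and concentration inequalities \citep{BLE17,FHLM24,BJLR26}. These longer arguments deliver more. In particular \citet{BJLR26} obtain $\widetilde O(n^{3/2}\sqrt T)$ in polynomial time against adaptive adversaries (see also \citet{HZ26} and the references there). Theorem~\ref{th:main} does not match that exponent and, like the theorem of Bubeck and Eldan, it only asserts that a strategy exists. Our contribution is the proof. Beyond real analysis, it uses only von Neumann's minimax theorem for matrix games, Pinsker's inequality and the chain rule for mutual information.

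Section~\ref{sec:main} deduces Theorem~\ref{th:main} from Theorem~\ref{th:explore}, and Section~\ref{sec:explore} establishes Theorem~\ref{th:explore}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We pass to a Bayesian problem, as \citet{BDKP15} and \citet{BE15} do, after first making the player's side of the game finite.

Let $\bar\cK$ be a maximal subset of $\cK$ with pairwise distances greater than $1/T$. Comparing volumes of balls gives $|\bar\cK|\leq(2T+1)^n\leq(3T)^n$. Every point of $\cK$ is within $1/T$ of $\bar\cK$, so restricting the minimum in $R_T$ to $\bar\cK$ changes it by at most $1$. Our player only plays points of $\bar\cK$. From round $t$ she keeps only the bit $B_t=\mathbf 1\{U_t\leq\ell_t(x_t)\}$, where the $U_t$ are her own independent uniform variables on $[0,1]$ (a standard device, see \citealp{AG12}). A \emph{rule} specifies each $x_t\in\bar\cK$ as a function of $H_t=(B_1,\dots,B_{t-1})$. There are finitely many rules.

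We will show that for every finitely supported distribution of $(\ell_1,\dots,\ell_T,Y)$, with $Y\in\bar\cK$, some rule satisfies
\begin{equation}\label{eq:bayes}
\E\sum_{t=1}^T\bigl(\ell_t(x_t)-\ell_t(Y)\bigr)\leq16\,n^2\log(3T)\sqrt T-1 .
\end{equation}
This is enough. By the minimax theorem, for any finite set of tuples $(\ell_1,\dots,\ell_T,y)$ there is then a mixture of rules which satisfies \eqref{eq:bayes} against each tuple in the set. Each tuple imposes a closed condition on the compact simplex of mixtures, so one mixture works against all tuples. It is the strategy of Theorem~\ref{th:main}.

\subsection{The information bound}

Fix the distribution of $(\ell_1,\dots,\ell_T,Y)$, and for $x\in\cK$ set
$$
g_t(x)=\E[\ell_t(x)\mid H_t,Y],\qquad f_t(x)=\E[g_t(x)\mid H_t],\qquad v_t(x)=\Var(g_t(x)\mid H_t).
$$
These depend on the rule only through the rounds before $t$. The random function $g_t:\cK\to[0,1]$ is convex and $1$-Lipschitz, and it has finitely many possible values. By the tower property,
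\begin{equation}\label{eq:tower}
\E\bigl[\ell_t(x_t)-\ell_t(Y)\bigr]=\E\bigl[f_t(x_t)-g_t(Y)\bigr]\leq\E\bigl[f_t(x_t)-\min_{\cK}g_t\bigr].
\end{equation}
The next lemma is due to \citet{RR16}, and was adapted to this setting by \citet{BDKP15}.

\begin{lemma}\label{lem:info}
Every rule satisfies $\E\sum_{t=1}^Tv_t(x_t)\leq\frac n2\log(3T)$.
\end{lemma}

\begin{proof}
The bit $B_t$ has mean $g_t(x_t)$ given $(H_t,Y)$, and mean $f_t(x_t)$ given $H_t$. Pinsker's inequality $\mathrm{KL}(\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(q))\geq2(p-q)^2$ therefore gives $I(Y;B_t\mid H_t)\geq2\,\E v_t(x_t)$. By the chain rule, the left-hand sides add up to $I(Y;H_{T+1})\leq\log|\bar\cK|\leq n\log(3T)$.
\end{proof}

\subsection{A one-point strategy}

Let $\gamma=8n\sqrt T$. Our rule is to play
$$
x_t\in\argmin_{x\in\bar\cK}\ \bigl(f_t(x)-\gamma v_t(x)\bigr),
$$
and to play arbitrarily after histories of probability zero. This is a penalized version of information-directed sampling \citep{RR14}; subtracting information from regret is also the idea behind the decision-estimation coefficient of \citet{FKQR21}. The analysis rests on the following lemma, whose final integration over $\eps$ comes from \citet[Section 2.2]{BE15}.

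\begin{lemma}\label{lem:step}
Let $g$ be drawn at random from a finite set of Lipschitz convex functions $\cK\to[0,1]$, and let $f(x)=\E g(x)$ and $v(x)=\Var(g(x))$. Then
$$
\min_{\cK}\,(f-\gamma v)\leq\E\min_{\cK}g+\frac1T+\frac{32n^3\log T}{\gamma}.
$$
\end{lemma}

\begin{proof}
Call the left-hand side $m$, so that $0\leq\gamma v\leq f-m$ on $\cK$. Given $\eps>0$, let $\mu$ be the measure that Theorem~\ref{th:explore} assigns to $f-m$. On the event $\min g\leq m-\eps$ the theorem applies to $g-m$, and it yields
$$
\int\frac{(f-g)^2}{(f-m+\eps)^2}\,d\mu\geq\frac1{16n^2}\cdot\frac1{4(n+1)}\geq\frac1{128n^3}.
$$
Since $\mu$ is not random, the expectation of this integral is
$$
\int\frac{v}{(f-m+\eps)^2}\,d\mu\leq\frac1\gamma\int\frac{f-m}{(f-m+\eps)^2}\,d\mu\leq\frac1{4\gamma\eps}.
$$
Markov's inequality gives $\P(m-\min g\geq\eps)\leq32n^3/(\gamma\eps)$. As $m-\min g\leq1$, we conclude that
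\[
m-\E\min g\leq\int_0^1\P(m-\min g\geq\eps)\,d\eps\leq\frac1T+\int_{1/T}^1\frac{32n^3}{\gamma\eps}\,d\eps .\qedhere
\]
\end{proof}

We can now prove \eqref{eq:bayes}. The standard deviation $\sqrt{v_t}$ is at most $1/2$, and it is $1$-Lipschitz by the triangle inequality in $L^2$. Hence $v_t$ is $1$-Lipschitz, and minimizing $f_t-\gamma v_t$ over $\bar\cK$ instead of $\cK$ costs at most $(1+\gamma)/T$. Lemma~\ref{lem:step}, applied conditionally on $H_t$, thus shows that
$$
f_t(x_t)-\E\bigl[\min_{\cK}g_t\bigm|H_t\bigr]\leq\gamma v_t(x_t)+\frac{2+\gamma}T+\frac{32n^3\log T}\gamma .
$$
Take expectations and sum over $t$. By \eqref{eq:tower} and Lemma~\ref{lem:info}, the left-hand side of \eqref{eq:bayes} is at most
$$
4n^2\log(3T)\sqrt T+2+8n\sqrt T+4n^2\log(T)\sqrt T\leq16\,n^2\log(3T)\sqrt T-1,
$$
where we used $\log3\geq1$. This proves Theorem~\ref{th:main}.

\section{An exploratory distribution from tangent planes}\label{sec:explore}

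We turn to Theorem~\ref{th:explore}. In terms of $F=f+\eps$ and $G=g+\eps$, we know that $F>0$ and that $G(\alpha)\leq0$ for some $\alpha\in\cK$. We must give mass to the set
$$
A=\{x:\ |F(x)-G(x)|>\delta F(x)\},\qquad\text{where }\delta=\frac1{4n}.
$$
The idea of comparing the two functions along rays from $\alpha$ is taken from \citet{BDKP15}, \citet{BE15} and \citet{Lat20}. What is new is the weight placed on each ray.

\subsection{The one-dimensional estimate}

Along a ray, $G(r)/r$ is nondecreasing. Thus $F$ cannot stay close to $G$ while $r/F(r)$ grows, and this suggests weighting the ray by the variation of a power of $r/F(r)$.

\begin{lemma}\label{lem:ray}
Let $F:[0,R]\to(0,+\infty)$ be convex and Lipschitz, and let $G:[0,R]\to\R$ be convex with $G(0)\leq0$. Define $A\subset[0,R]$ as above, and let $u(r)=(r/F(r))^n$. Then
$$
\int_A|u'(r)|\,dr\geq\frac14\int_0^R|u'(r)|\,dr .
$$
\end{lemma}

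\begin{proof}
The function $u$ is Lipschitz and nonnegative, and $u(0)=0$. For $a>0$ the set $\{u\geq a^n\}=\{r:aF(r)-r\leq0\}$ is an interval, because $F$ is convex. So $u$ is nondecreasing up to a point $r^*$ where it attains its maximum $M$, and nonincreasing afterwards. In particular $\int_0^R|u'|\leq2M$.

Suppose that $0<r<s$ both lie outside $A$. Since $G$ is convex and $G(0)\leq0$,
$$
(1-\delta)\frac{F(r)}r\leq\frac{G(r)}r\leq\frac{G(s)}s\leq(1+\delta)\frac{F(s)}s .
$$
It follows that
$$
\frac{u(r)}{u(s)}\geq\left(\frac{1-\delta}{1+\delta}\right)^n\geq(1-2\delta)^n\geq1-2n\delta=\frac12,
$$
and so $u(s)-u(r)\leq M/2$. By continuity, $(0,r^*]\setminus A$ is contained in a subinterval of $[0,r^*]$ across which $u$ increases by at most $M/2$. The total increase of $u$ on $[0,r^*]$ is $M$, whence $\int_A|u'|\geq M/2$.
\end{proof}

\subsection{The high-dimensional estimate}

We return to functions on $\cK$. Since $F\geq\eps$ is convex and Lipschitz, it is differentiable almost everywhere, and \eqref{eq:h} defines a bounded measurable function $h_y$ off a null set that does not depend on $y$. Let $Z(y)=\int_\cK|h_y(x)|\,dx$.

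\begin{lemma}\label{lem:polar}
For every $\alpha\in\cK$ one has $Z(\alpha)>0$. If moreover $G:\cK\to\R$ is convex and $G(\alpha)\leq0$, then
$$
\int_A|h_\alpha(x)|\,dx\geq\frac{Z(\alpha)}4 .
$$
\end{lemma}

\begin{proof}
For $\theta\in\Sph$ let $R(\theta)=\max\{r\geq0:\alpha+r\theta\in\cK\}$ and $u_\theta(r)=(r/F(\alpha+r\theta))^n$. Whenever $F$ is differentiable at $x=\alpha+r\theta$,
$$
u_\theta'(r)=nr^{n-1}\,\frac{F(x)-r\langle\nabla F(x),\theta\rangle}{F(x)^{n+1}}=nr^{n-1}h_\alpha(x).
$$
Polar coordinates centered at $\alpha$ therefore give, for every measurable $E\subset\cK$,
$$
\int_E|h_\alpha(x)|\,dx=\frac1n\int_{\Sph}\int_0^{R(\theta)}\mathbf 1_E(\alpha+r\theta)\,|u_\theta'(r)|\,dr\,d\theta ,
$$
where $d\theta$ is surface measure (counting measure if $n=1$). The directions with $R(\theta)>0$ have positive measure, and for them $u_\theta$ is not constant. Hence $Z(\alpha)>0$. By Lemma~\ref{lem:ray}, the inner integral for $E=A$ is at least a quarter of the inner integral for $E=\cK$, which proves the second claim.
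\end{proof}

\subsection{From Lemma \ref{lem:polar} to Theorem \ref{th:explore}: an extremal simplex}

It remains to remove the dependence on $\alpha$. We use the maximal determinant argument behind Auerbach's lemma and the barycentric spanners of \citet{AK08}. Dominating a finite-dimensional subspace of $L^1$ by one density in this way is a familiar step in Banach space theory.

The map $y\mapsto h_y\in L^1(\cK)$ is affine, so $Z$ is continuous, and it is positive on $\cK$ by Lemma~\ref{lem:polar}. By compactness we may choose $y_0,\dots,y_n\in\cK$ to maximize
$$
\frac{\Vol(\mathrm{conv}(y_0,\dots,y_n))}{Z(y_0)\cdots Z(y_n)} .
$$
The maximum is positive, so these points are affinely independent. Define the probability measure
$$
d\mu(x)=\frac1{n+1}\sum_{i=0}^n\frac{|h_{y_i}(x)|}{Z(y_i)}\,dx ,
$$
which depends only on $\cK$, $f$ and $\eps$.

Now let $g$ be convex with $g(\alpha)\leq-\eps$, and write $\alpha=\sum_i\lambda_iy_i$ with $\sum_i\lambda_i=1$. Replacing $y_i$ by $\alpha$ multiplies the volume of the simplex by $|\lambda_i|$, so maximality forces $|\lambda_i|/Z(\alpha)\leq1/Z(y_i)$. Since $h_\alpha=\sum_i\lambda_ih_{y_i}$, we get
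$$
\frac{|h_\alpha|}{Z(\alpha)}\leq\sum_{i=0}^n\frac{|h_{y_i}|}{Z(y_i)} .
$$
Integrating over $A$ and applying Lemma~\ref{lem:polar} gives $\frac14\leq(n+1)\,\mu(A)$. This proves Theorem~\ref{th:explore}.

\end{document}
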